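# A short proof of Poisson convergence for the off-diagonal entries of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiny, Mikosch and Yslas proved that the rescaled off-diagonal entries of a high-dimensional sample covariance matrix converge to a Poisson process. We prove their theorem, in all three of its moment regimes and over the full range of dimensions, by applying Lindeberg's replacement argument to the Laplace functional. The proof uses Taylor's formula and the inequalities of Jensen and Markov. It needs no large deviation theorem, no Poisson approximation theorem and no estimate of joint tails. The only fact used about the dependence between the entries is that they are uncorrelated.

## 1. Introduction

Let $(X_{it})_{i,t\ge1}$ be iid copies of a random variable $X$ with $\mathbb EX=0$ and $\mathbb EX^2=1$. Let $p=p_n\to\infty$, and put

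$$
S_{ij}=\sum_{t=1}^nX_{it}X_{jt},\qquad
d_m=\sqrt{2\log m}-\frac{\log\log m+\log4\pi}{2\sqrt{2\log m}}.
$$

Throughout, $N$ is the Poisson process on $\mathbb R$ with intensity $e^{-x}\,dx$. The following is the main theorem of [1], whose results we number as in the arXiv version.

**Theorem 1** ([1, Theorem 3.2]). *Assume one of the following.*

- **(C1)** *$\mathbb E|X|^s<\infty$ for some $s>2$, and $p=O(n^{(s-2)/4})$.*
- **(C2′)** *$\mathbb E\exp g(|X_{11}X_{12}|)<\infty$, where $g$ is increasing and differentiable on $(0,\infty)$, $g(x)/\log x\to\infty$, and $g'(x)\le\tau g(x)/x$ for some $\tau<1$ and all large $x$. Moreover $\log p=o(g_n^2\wedge n^{1/3})$, where $g_n^2=g(g_n\sqrt n)$.*
- **(C3′)** *$\mathbb E\exp(h|X_{11}X_{12}|)<\infty$ for some $h>0$, and $\log p=o(n^{1/3})$.*

*Then, with $d=d_{p(p-1)/2}$,*

$$
N_n^S:=\sum_{1\le i<j\le p}\delta_{d(S_{ij}/\sqrt n-d)}\longrightarrow N
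$$

*in distribution for the vague topology.*

### Previous work

The Gumbel law for the largest entry goes back to Jiang [3]. For sample correlations, its moment and growth conditions were improved in [4, 5, 6, 7].

The proof of Theorem 1 in [1] uses Kallenberg's criterion and inclusion–exclusion, so it must estimate the joint tail of every fixed number of entries. Under (C1) it relies on Einmahl's multivariate density approximation and the inequalities of Prokhorov and Fuk–Nagaev. Under (C2′) and (C3′) it relies on large deviation theorems of Nagaev and Petrov.

The simplest earlier route I know is that of Heiny and Kleemann [2]. Their general Poisson convergence theorem reduces the problem to the exact tail asymptotics of one entry and a bound on the joint tail of two overlapping entries. Both are moderate deviation estimates, which must be supplied separately.

A related line of work proves central limit theorems over rectangles in $\mathbb R^m$. For bounded summands with nondegenerate covariance, the rate $(\log m)^{3/2}/\sqrt n$ was obtained up to a factor $\log n$ in [8], and without that factor in [9]; see also [10]. Those theorems address a much harder approximation problem, and we use none of them.

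### What is new

The contribution is a proof that removes both stages of the earlier arguments, the Poisson approximation for dependent points and the tail asymptotics. We compare the whole point process directly with that of independent Gaussian variables. Two observations make this possible.

1. If the derivatives of $f$ are bounded by a multiple of $f$, then the Taylor remainder of $\exp(-\sum_a f(x_a))$ is bounded by an *average* over the coordinates, with a constant independent of their number.
2. Every smooth nonnegative test function acquires this property when $\varepsilon e^{2x}$ is added to it.

The replacement method is Lindeberg's [11]. Its use for maxima, through soft maxima and their Gibbs weights, appears in Chatterjee [12] and in Chernozhukov, Chetverikov and Kato [13], who also use the stability of the weights under small shifts. Test functions that dominate their own derivatives were used in a Lindeberg argument by Ford, Harper and Lamzouri [14]. We borrow these ideas but no results from these papers.

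With no extra work, the proof gives a more general statement.

**Theorem 2.** *For each $n$, let $\xi_1,\dots,\xi_n$ be independent random vectors in $\mathbb R^m$, where $m=m_n\to\infty$, each with mean zero and identity covariance matrix. Assume one of the following, where $\xi$ ranges over all coordinates of all these vectors and $A,s,c,g$ are fixed.*

- **(P)** *$\mathbb E|\xi|^s\le A$ with $s>2$, and $m=o\big(n^{s/2-1}(\log n)^{s/2}\big)$.*
- **(E)** *$\mathbb Ee^{cg(|\xi|)}\le A$ with $c>0$, where $g:[0,\infty)\to(0,\infty)$ is nondecreasing, $g(x)/x$ is nonincreasing and $g(x)/\log x\to\infty$. Moreover $\log m=o(g_n^2\wedge n^{1/3})$, where $g_n>0$ satisfies $g_n^2=g(g_n\sqrt n)$ for large $n$.*

*Put $W=n^{-1/2}\sum_t\xi_t$ and $d=d_m$. Then*

$$
N_n:=\sum_{a=1}^m\delta_{d(W_a-d)}\longrightarrow N
$$

*in distribution as point processes on $(-\infty,\infty]$, and hence also on $\mathbb R$.*

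**Theorem 2 implies Theorem 1.** Take $\xi_t=(X_{it}X_{jt})_{i<j}$ and $m=p(p-1)/2$. The coordinates have mean zero and variance one. They are uncorrelated, because in two distinct pairs some index occurs exactly once.

Under (C1), $\mathbb E|\xi|^s=(\mathbb E|X|^s)^2$ and $m=O(n^{s/2-1})$, so (P) holds.

Under (C2′), $g$ is positive and $g(x)/x$ is nonincreasing on some half-line $[x_0,\infty)$. Replace $g(x)$ by $g(x\vee x_0)$. This preserves the moment condition. It also preserves the equation for $g_n$ when $n$ is large, since $\log p=o(g_n^2)$ forces $g_n\to\infty$. So (E) holds with $c=1$.

Under (C3′), (E) holds with $c=1$, $g(x)=h\,(x\vee1)$ and $g_n=h\sqrt n$. ∎

### Facts used

Write $Mf=\int f\,dM$. We use two textbook facts [15, Propositions 3.6 and 3.19]. First, for measurable $f\ge0$,

$$
\mathbb Ee^{-Nf}=\exp\Big(-\int(1-e^{-f(x)})\,e^{-x}\,dx\Big).\tag{1}
$$

Second, $N_n\to N$ in distribution if and only if $\mathbb Ee^{-N_n\varphi}\to\mathbb Ee^{-N\varphi}$ for every continuous $\varphi\ge0$ with compact support in the state space.

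## 2. A dimension-free Taylor estimate

Call a $C^3$ function $f:\mathbb R\to(0,\infty)$ **tame**, with constant $L$, if

$$
|f'|,\ |f''|,\ |f'''|\le Lf.
$$

Translates of $f$ are tame with the same constant. For $x,y\in\mathbb R^m$ define

$$
T(x)=\sum_{a=1}^mf(x_a),\qquad F(x)=e^{-T(x)},\qquad w_a(x)=\frac{f(x_a)}{T(x)},
$$

$$
Q(x,y)=F(x+y)-F(x)-\partial_yF(x)-\tfrac12\partial_y^2F(x),
$$

where $\partial_y=y\cdot\nabla$. The weights $w_a(x)$ are positive and sum to one.

**Lemma 3.** *There is a constant $C$, depending only on $L$, such that for all $m$ and all $x,y\in\mathbb R^m$,*

$$
|Q(x,y)|\le C\Big(1+\sum_aw_a(x)\,y_a^2\Big),\tag{2}
$$

$$
|Q(x,y)|\le C\sum_aw_a(x)\,|y_a|^3e^{2L|y_a|}.\tag{3}
$$

*Proof.* Fix $y$, let primes denote $\partial_y$, and put $M_k(x)=\sum_aw_a(x)|y_a|^k$. Tameness gives $|T^{(k)}|\le LTM_k$ for $k=1,2,3$. We have

$$
F'=-T'e^{-T},\qquad F''=(T'^2-T'')e^{-T},\qquad F'''=(-T'^3+3T'T''-T''')e^{-T}.
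$$

By Jensen's inequality, $M_j\le M_k^{j/k}$ for $j\le k$. Also $T^je^{-T}$ is bounded for $T\ge0$. Therefore

$$
|F^{(k)}(x)|\le CM_k(x),\qquad k=1,2,3.\tag{4}
$$

Since $0\le F\le1$ and $M_1\le1+M_2$, this proves (2).

By Taylor's formula and (4), $|Q(x,y)|\le CM_3(z)$ for some $z$ on the segment from $x$ to $x+y$. Since $|(\log f)'|\le L$, the ratio $f(z_a)/f(x_a)$ lies between $e^{-L|y_a|}$ and $e^{L|y_a|}$. Writing $w_a=w_a(x)$ and using Jensen's inequality for $u\mapsto1/u$, we get

$$
w_a(z)\le\frac{w_ae^{L|y_a|}}{\sum_bw_be^{-L|y_b|}}\le w_ae^{L|y_a|}\sum_bw_be^{L|y_b|}.
$$

For $u,v\ge0$ we have $u^3e^{Lu+Lv}\le u^3e^{2Lu}+v^3e^{2Lv}$, as one sees by replacing both variables on the left by the larger one. Hence

$$
M_3(z)\le\sum_{a,b}w_aw_b\,|y_a|^3e^{L|y_a|+L|y_b|}\le2\sum_aw_a|y_a|^3e^{2L|y_a|}.
$$

This proves (3). ∎

## 3. Proof of Theorem 2

Let $Z_1,\dots,Z_m$ be independent standard normal variables, and put

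$$
N_n^Z=\sum_{a=1}^m\delta_{d(Z_a-d)}.
$$

Since $d^2\sim2\log m$, either hypothesis gives $d\to\infty$ and $d^3/\sqrt n\to0$. We take $n$ large enough that $0<d\le\sqrt n$.

### Step 1. Replacement

Let $f$ be tame with constant $L$, and put $K=2L+1$. We claim that, for every $r\in[2,3]$ and $B>0$,

$$
\big|\mathbb Ee^{-N_nf}-\mathbb Ee^{-N_n^Zf}\big|\le C\Big(\frac{d^3}{\sqrt n}+\alpha_n+\beta_n\Big),\tag{5}
$$

where $C$ depends only on $L$, and

$$
\alpha_n=nm\max_\xi\mathbb P(|\xi|>B),\qquad
\beta_n=d^rn^{1-r/2}\max_\xi\mathbb E\Big[|\xi|^r\,e^{Kd(|\xi|\wedge B)/\sqrt n}\Big].
$$

Define $F$, $w_a$ and $Q$ from the translate $f(\cdot-d^2)$. Put $Y_t=d\,\xi_t/\sqrt n$. Let $G_1,\dots,G_n$ be independent centred Gaussian vectors with covariance $(d^2/n)I$, independent of the $Y_t$. The left side of (5) equals $|\mathbb EF(\sum_tY_t)-\mathbb EF(\sum_tG_t)|$.

The vector $U_t=\sum_{j<t}Y_j+\sum_{j>t}G_j$ is independent of $Y_t$ and of $G_t$, and these two have the same mean and covariance. So the Taylor terms of order at most two cancel in the telescoping sum:

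$$
\begin{aligned}
\mathbb EF\Big(\sum_tY_t\Big)-\mathbb EF\Big(\sum_tG_t\Big)
&=\sum_t\mathbb E\big[F(U_t+Y_t)-F(U_t+G_t)\big]\\
&=\sum_t\mathbb E\big[Q(U_t,Y_t)-Q(U_t,G_t)\big].
\end{aligned}
$$

Condition on $U_t$ and recall that the weights $w_a(U_t)$ sum to one. For the Gaussian term, (3) gives

$$
\mathbb E|Q(U_t,G_t)|\le C\,(d/\sqrt n)^3\,\mathbb E\big[|Z_1|^3e^{2L|Z_1|}\big].
$$

For the other term, put $\ell=dB/\sqrt n$. For all $x$ and $y$,

$$
|Q(x,y)|\le C\Big(\mathbf 1\{\max_a|y_a|>\ell\}+\sum_aw_a(x)\,|y_a|^re^{K(|y_a|\wedge\ell)}\Big).
$$

Indeed, if $\max_a|y_a|\le\ell$, this follows from (3) and $u^3\le u^re^u$. Otherwise it follows from (2) and $u^2\le1+u^r$. A union bound on the indicator now gives

$$
\mathbb E|Q(U_t,Y_t)|\le C(\alpha_n+\beta_n)/n.
$$

Summing over $t$ proves (5).

### Step 2. The error tends to zero

*Under (P),* we have $d\le D\sqrt{\log n}$ for some constant $D$. Take $r=s\wedge3$ and $B=\eta\sqrt{n\log n}$, where $\eta>0$ is so small that $KD\eta<r/2-1$. By Markov's inequality,

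$$
\alpha_n\le A\eta^{-s}\,nm\,(n\log n)^{-s/2}\to0.
$$

The exponential in $\beta_n$ is at most $n^{KD\eta}$, so

$$
\beta_n\le(1+A)\,d^r\,n^{1-r/2+KD\eta}\to0.
$$

*Under (E),* take $r=3$ and $B=g_n\sqrt n$, so that $g(B)=g_n^2$. Since $g_n\to\infty$, eventually $g_n^2\ge g(\sqrt n)$, and therefore $\log n=o(g_n^2)$. Also $\log m=o(g_n^2)$, so Markov's inequality gives

$$
\alpha_n\le A\,nm\,e^{-cg_n^2}\to0.
$$

Both $g(x)$ and $x/g(x)$ are nondecreasing. Hence, for all $x\ge0$,

$$
\frac{x\wedge B}{g(x)}\le\frac B{g(B)}=\frac{\sqrt n}{g_n}.
$$

The exponent in $\beta_n$ is thus at most $(Kd/g_n)\,g(|\xi|)$. Because $d=o(g_n)$, this is at most $cg(|\xi|)/2$ for large $n$. Moreover $x^3e^{-cg(x)/2}$ is bounded, since $g(x)/\log x\to\infty$. It follows that $\beta_n=O(d^3/\sqrt n)\to0$.

In both cases, the left side of (5) tends to zero for every tame $f$.

### Step 3. Independent Gaussians

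Put $\rho(x)=e^{2x}$, and let $f$ be tame with $f/\rho$ bounded. The density of $d(Z_1-d)$ is

$$
\frac{\kappa_m}{m}\,e^{-x-x^2/(2d^2)},\qquad\text{where}\quad\kappa_m=\frac{m\,e^{-d^2/2}}{\sqrt{2\pi}\,d}.
$$

Since $d^2=2\log m-\log(4\pi\log m)+o(1)$, we have $\kappa_m\to1$. By independence,

$$
\mathbb Ee^{-N_n^Zf}=\Big(1-\frac{\kappa_m}m\int(1-e^{-f(x)})\,e^{-x-x^2/(2d^2)}\,dx\Big)^m.
$$

The integrand is at most a constant times $e^{-|x|}$. By dominated convergence and (1), the right side tends to $\mathbb Ee^{-Nf}$. Together with Step 2, this shows that

$$
\mathbb Ee^{-N_nf}\to\mathbb Ee^{-Nf}\qquad\text{whenever $f$ is tame and $f/\rho$ is bounded.}\tag{6}
$$

### Step 4. All test functions

Let $\varphi\ge0$ be continuous with compact support in $(-\infty,\infty]$. Thus $\varphi$ vanishes on some half-line $(-\infty,x_0]$ and has a finite limit at $+\infty$.

Fix $\varepsilon>0$. By uniform approximation, there is a smooth $\chi\ge0$ that vanishes on $(-\infty,x_0-1]$, is constant near $+\infty$, and satisfies $|\chi-\varphi|\le\varepsilon\rho$. Put $f=\chi+\varepsilon\rho$, so that

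$$
\varphi\le f\le\varphi+2\varepsilon\rho.
$$

The derivatives of $\chi$ have compact support, so $|f'|$, $|f''|$ and $|f'''|$ are bounded by a multiple of $\rho$. Since $f\ge\varepsilon\rho$, the function $f$ is tame. Also $f/\rho$ is bounded. Hence (6) applies to $f$, and it clearly applies to $2\varepsilon\rho$.

For $M=N_n$ and for $M=N$,

$$
0\le\mathbb Ee^{-M\varphi}-\mathbb Ee^{-Mf}\le1-\mathbb Ee^{-2\varepsilon M\rho}.
$$

By (6), it follows that

$$
\limsup_{n\to\infty}\big|\mathbb Ee^{-N_n\varphi}-\mathbb Ee^{-N\varphi}\big|\le1-\mathbb Ee^{-2\varepsilon N\rho}.
$$

As $\varepsilon\downarrow0$, the right side tends to zero by dominated convergence in (1). This proves Theorem 2, and with it Theorem 1. ∎

## 4. Consequences

The proof of Theorem 1 is complete. This section records what else it yields, including the companion results of [1] for random walks and sample correlations.

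**Order statistics.** The convergence holds on $(-\infty,\infty]$, so any finitely many of the counts $N_n(x,\infty]$ converge jointly. Hence the $k$ largest points of $N_n$ converge jointly to those of $N$. In particular,

$$
\mathbb P\big(d(\max_aW_a-d)\le x\big)\to\exp(-e^{-x}).\tag{7}
$$

Applying this also to the vectors $-\xi_t$ gives

$$
\max_a|W_a|=O_{\mathbb P}\big(\sqrt{\log m}\big).\tag{8}
$$

**Tail asymptotics.** If the coordinates are iid, taking logarithms in (7) gives $m\,\mathbb P(W_1>d+x/d)\to e^{-x}$. This is the moderate deviation estimate [1, Theorem 2.1], which is an input to the original proof.

**Weaker hypotheses.** Under (C1), Theorem 1 holds in the slightly larger range $p=o\big(n^{(s-2)/4}(\log n)^{s/4}\big)$. The $X_{it}$ need not be identically distributed: it suffices that they are independent and standardized, and that the moment bounds hold uniformly.

**Sample correlations.** Let $R_{ij}=S_{ij}/\sqrt{S_{ii}S_{jj}}$, defined arbitrarily when the denominator vanishes.

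**Corollary 4** ([1, Theorem 3.7]). *Under the hypotheses of Theorem 1,*

$$
N_n^R:=\sum_{i<j}\delta_{d(\sqrt nR_{ij}-d)}\longrightarrow N\quad\text{in distribution.}
$$

*Proof.* As in [1], we show that $\Delta_n=\max_{i\le p}|S_{ii}/n-1|$ satisfies

$$
d^2\Delta_n\to0\quad\text{in probability.}\tag{9}
$$

Under (C1) we follow [1]. For iid centred $V_t$ and $q\ge1$, the Marcinkiewicz–Zygmund inequality [16, Section 3.8] gives $\mathbb E|\sum_{t\le n}V_t|^q\le C_q\,n^{\max(1,q/2)}\,\mathbb E|V_1|^q$. With $V_t=X_{1t}^2-1$ and $q=s/2$, we get for each $\varepsilon>0$

$$
\mathbb P(d^2\Delta_n>\varepsilon)=O\big(p\,d^s\,n^{-s/2+\max(1,s/4)}\big)=O\big(d^s\,n^{-\min(s-2,2)/4}\big)\to0.
$$

Under (C2′) or (C3′), let $g$ be the function for which we verified (E) with $c=1$. Let $X'$ be an independent copy of $X$. Since $\min(X^2,X'^2)\le|XX'|$,

$$
\mathbb P\big(g(X^2)>u\big)^2\le\mathbb P\big(g(|XX'|)>u\big)\le Ae^{-u}.
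$$

Hence $\mathbb Ee^{g(X^2)/3}<\infty$, and in particular $v^2=\operatorname{Var}(X^2)$ is finite. If $v=0$, then $\Delta_n=0$. Otherwise put $\lambda=1\vee v^{-1}$. Since $g(\lambda x)\le\lambda g(x)$,

$$
g\big(|X^2-1|/v\big)\le\lambda\big(g(X^2)+g(1)\big).
$$

So the vectors $\big((X_{it}^2-1)/v\big)_{i\le p}$ satisfy (E) with $m=p$ and $c=1/(3\lambda)$. By (8), $d^2\Delta_n=O_{\mathbb P}(d^3/\sqrt n)$, which proves (9).

On the event $\{\Delta_n\le1/2\}$, corresponding points of $N_n^R$ and $N_n^S$ differ by at most

$$
\gamma_n=2d\,\Delta_n\max_{i<j}|S_{ij}|/\sqrt n.
$$

By (8) and (9), $\gamma_n\to0$ in probability. Let $\varphi$ and $x_0$ be as in Step 4, and let $\omega$ be the modulus of continuity of $\varphi$. With probability tending to one,

$$
|N_n^R\varphi-N_n^S\varphi|\le\omega(\gamma_n)\,N_n^S(x_0-1,\infty].
$$

The counts on the right are tight, so the difference tends to zero in probability. The Laplace functionals of $N_n^R$ and $N_n^S$ therefore have the same limit. ∎
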